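\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathbf{s}}
\newcommand{\half}{\dashrightarrow}

\begin{document}
\title[Reddening sequences for once-punctured surfaces]{Reddening sequences for local systems on once-punctured closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Donaldson--Thomas transformation of a moduli space of $G$-local systems is known to be a cluster transformation for most surfaces. In this paper we settle the case of a closed surface with one puncture, for every simple group $G$. The quiver has a reddening sequence unless $G$ has type $\mathbb A_1$, $\mathbb B_n$, $\mathbb C_n$ or $\mathbb G_2$, and in these types it has none. We also determine which elements of the Weyl group act by cluster transformations. The construction finds a triangulated orbifold inside the quiver and removes the loops at its puncture by a sequence of flips due to Mills. As a corollary we obtain the canonical bases predicted by Fock and Goncharov for once-punctured surfaces in types $\mathbb D$, $\mathbb E$ and $\mathbb F_4$.
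\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} provide the coordinates of higher Teichm\"uller theory. Let $G$ be a simple, simply connected complex group and let $S$ be a punctured surface. Fock and Goncharov \cite{FG} defined a space $\cA_{G,S}$ of decorated twisted $G$-local systems, and a space $\cX_{G,S}$ of framed local systems for the adjoint group. A triangulation of $S$ gives cluster coordinates on both spaces, governed by a quiver $Q_{G,S}$ \cite{FG,GS2}.

A basic question about a quiver is whether it has a reddening sequence, a weaker form of a maximal green sequence. Such a sequence expresses the Donaldson--Thomas transformation as a product of mutations, and it implies the existence of canonical bases \cite{GHKK,Keller}. For $Q_{G,S}$ there is a geometric candidate. The Weyl group $W$ acts birationally at each puncture. When $S$ has no boundary the candidate is $*\circ w_0$, where the longest element $w_0$ acts at all punctures and $*$ is induced by the diagram automorphism $-w_0$.

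Goncharov and Shen proved that this candidate comes from a reddening sequence, first for $\mathrm{PGL}_m$ \cite{GS1} and then for all $G$ \cite{GS2}, with a few special cases excluded; see also \cite{IIO}. Their method needs a cycle of the quiver that runs around the puncture without meeting itself, and it does not cover closed surfaces with one puncture. For these surfaces they point out in \cite[Section 1.1]{GS1} that the action of $W$ is not cluster at least for $\mathrm{PGL}_2$, and they leave the other groups undecided. Our first result decides the question.

\begin{theorem}\label{thm:main}
Let $S$ be a closed oriented surface of genus at least one with exactly one puncture. For any triangulation of $S$ the following are equivalent:
\begin{enumerate}
\item[(A)] $Q_{G,S}$ has a reddening sequence;
\item[(B)] $*\circ w_0$ is a cluster transformation of $\cX_{G,S}$;
\item[(C)] $G$ has type $\mathbb A_n$ $(n\ge2)$, $\mathbb D_n$, $\mathbb E_6$, $\mathbb E_7$, $\mathbb E_8$ or $\mathbb F_4$.
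\end{enumerate}
When they hold, $*\circ w_0$ is the cluster Donaldson--Thomas transformation.
\end{theorem}

The earlier results on these surfaces concern type $\mathbb A$, for which we claim no novelty. The failure in type $\mathbb A_1$ is due to Ladkani \cite{Ladkani}. For $\mathrm{SL}_m$ with $m\geq 3$, Fraser and Pylyavskyy \cite[Section 4]{FP} extended the theorem on the Weyl group action to cases left out of \cite{GS1}. To our knowledge no other type had been settled. Choi \cite{Choi} recently found a dichotomy of a similar kind for the quivers of the symplectic groupoid.

Our second result explains the list in (C). Let $J$ be the set of nodes of the Dynkin diagram that lie on at least one simple bond, and let $W_J\subseteq W$ be the parabolic subgroup that they generate.

\begin{theorem}\label{thm:weyl}
Let $S$ be as above. An element $w\in W$ acts on $\cA_{G,S}$ by a cluster transformation if and only if $w\in W_J$. In that case the same cluster transformation gives its action on $\cX_{G,S}$.
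\end{theorem}

Thus the cluster part of $W$ is trivial in types $\mathbb A_1$, $\mathbb B_2$ and $\mathbb G_2$. It is the symmetric group on $n$ letters in types $\mathbb B_n$ and $\mathbb C_n$ with $n\ge3$, and it is all of $W$ otherwise.

The main idea comes from Mills \cite{Mills}, who constructed maximal green sequences for all triangulations of closed surfaces with at least two punctures. He flips the loops at a puncture towards another puncture, mutates around the cycle that results, and then flips back. Our surface has no second puncture. However, a simple coroot defines a grading of $Q_{G,S}$, and in the main case the vertices of positive degree form the quiver of an auxiliary orbifold. This orbifold has further marked points exactly when the node lies in $J$, and then Mills' procedure applies to it. When there are no further marked points the grading stays nonnegative under all mutations. Obstructions of this kind go back to Ladkani \cite{Ladkani} and Seven \cite{Seven}; for maximal green sequences of orbifolds see \cite{Tsang}. In type $\mathbb G_2$ no orbifold appears and a separate argument is needed.

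Theorem \ref{thm:main} supplies the missing hypothesis in the deduction of the Fock--Goncharov duality conjecture from \cite{GHKK}, as carried out in \cite{GS1,GS2}.

\begin{corollary}
For $S$ as above and $G$ as in (C), the cluster Poisson algebra of $\cX_{G,S}$ has a basis of theta functions indexed by the integral tropical points of the Langlands dual $\cA$-space.
\end{corollary}

Shen \cite{Shen} identifies this algebra with the ring of regular functions on the moduli space. We do not address duality in the remaining types, nor whether our reddening sequences can be chosen green.

Sections \ref{sec:quivers} and \ref{sec:moduli} contain background on quivers and on the moduli spaces. Section \ref{sec:cycle} presents the two mutation sequences that we use, and Section \ref{sec:orb} builds the auxiliary orbifold. We construct the reddening sequences in Section \ref{sec:yes}. Section \ref{sec:no} treats types $\mathbb A_1$, $\mathbb B_n$ and $\mathbb C_n$, and Section \ref{sec:G2} treats the exceptional type $\mathbb G_2$.

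\section{Quivers and reddening sequences}\label{sec:quivers}

We use the conventions of \cite{FZ4} and write $[a]_+=\max(a,0)$.

\begin{definition}
A \textbf{quiver} is an integer matrix $B=(b_{jk})$ such that $DB$ is skew-symmetric for a positive diagonal matrix $D$. We draw $j\to k$ if $b_{jk}>0$. A seed has cluster variables $x_k$ and Poisson coordinates $Y_k$. Mutation at $k$ replaces $x_k$ by $x_k'$, where
$$x_kx_k'=\prod_jx_j^{[b_{jk}]_+}+\prod_jx_j^{[-b_{jk}]_+}.$$
A \textbf{cluster transformation} is a sequence of mutations followed by a relabelling that restores $B$.
\end{definition}

Put $\hat y_k=\prod_jx_j^{b_{jk}}$. Every cluster monomial has the form $x^gF(\hat y)$, where $g$ is its $g$-vector. The polynomial $F$ has nonnegative coefficients, constant term $1$, and a monomial $\hat y^f$ divisible by all its other monomials. The $g$-vectors of a cluster form a basis \cite{FZ4,GHKK}.

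\begin{definition}
A mutation sequence is \textbf{reddening} if the $g$-vectors of its final seed are the negatives of the standard basis vectors.
\end{definition}

A reddening sequence exists if and only if some cluster transformation acts by
\begin{equation}\label{eq:DT}
Y_k\longmapsto Y_k^{-1}\cdot(\text{a ratio of polynomials with constant term }1)
\end{equation}
for all $k$. This is the \textbf{cluster Donaldson--Thomas transformation} \cite{GS1,Keller}. Its existence is invariant under mutation \cite{Muller} and under $B\mapsto -B$.

\begin{definition}
A \textbf{grading} is a vector $d$ with $\sum_jd_jb_{jk}=0$ for all $k$. If $x_j$ is given degree $d_j$, then a cluster monomial is homogeneous of degree $d\cdot g$. The \textbf{support} of $d$ is the induced subquiver on the vertices with $d_j\ne0$.
\end{definition}

We need two further results. The first refines Muller's theorem on induced subquivers.

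\begin{theorem}[{\cite{CaoLi}}]\label{thm:pairs}
Let $R$ be an induced subquiver of $B$. The restriction to $R$ of the $g$-vector of a cluster monomial of $B$ is the $g$-vector of a cluster monomial of $R$.
\end{theorem}

\begin{theorem}[{\cite{Cao}}]\label{thm:cao}
If $x^gF(\hat y)$ is a cluster monomial, then $g^TDv\le0$ for every monomial $\hat y^v$ of $F$. In particular $g^TDf\le 0$.
\end{theorem}

\begin{lemma}\label{lem:support}
Let $d\neq0$ be a nonnegative grading of $B$ with support $R$. If all cluster variables of $R$ have nonnegative degree, then so do all cluster variables of $B$, and $B$ has no reddening sequence.
\end{lemma}
\begin{proof}
The number $d\cdot g$ depends only on the restriction of $g$ to $R$, so the first claim follows from Theorem \ref{thm:pairs}. A reddening sequence would produce variables of degree $-d_k$.
\end{proof}

\section{Moduli spaces and their quivers}\label{sec:moduli}

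We recall the construction of \cite{GS2}. Write $\alpha_a$, $\omega_a$, $s_a$ for the simple roots, fundamental weights and simple reflections, and put $\lambda^*=-w_0\lambda$ and $\omega_{a^*}=\omega_a^*$. Let $T$ be a triangulation of a closed punctured surface without self-folded triangles. Every triangulation of a once-punctured closed surface has this property.

\begin{definition}\label{def:Q}
In each triangle $\Delta$ of $T$ choose a corner, the \textbf{apex}. The orientation determines left and right corners, and left, right and bottom sides. Choose a reduced word $(a_1,\dots,a_L)$ for $w_0$ and put $u_k=s_{a_1}\cdots s_{a_k}$.

For each node $a$ draw a horizontal line across $\Delta$, called \textbf{level} $a$, and cut it at the positions $k$ with $a_k=a$. The pieces are the \textbf{faces}. The vertices of the quiver in $\Delta$ are the faces, together with one vertex $E_a$ of each level $a$ on the bottom side. The first and last faces of a level lie on the left and right sides.

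Let $a=a_k$, and let $a^-$ and $a^+$ be the faces of level $a$ before and after position $k$. This letter contributes:
\begin{itemize}
\item an arrow $a^-\to a^+$;
\item half arrows $a^+\half b^\circ\half a^-$ for each node $b$ adjacent to $a$, where $b^\circ$ is the face of level $b$ at position $k$;
\item arrows $a^+\to E_e\to a^-$, if the root $u_{k-1}\alpha_a$ is a simple root $\alpha_e$.
\end{itemize}
For adjacent nodes $e,e'$ there is also a half arrow $E_e\half E_{e'}$ if $\alpha_e$ occurs before $\alpha_{e'}$ in this way. An arrow from $j$ of level $a$ to $k$ of level $b$ contributes $m(a,b)$ to $b_{jk}$ and $-m(b,a)$ to $b_{kj}$, where $m(a,b)=\max(1,|\alpha_b|^2/|\alpha_a|^2)$. Half arrows contribute half as much.

Each vertex has a \textbf{weight} at each corner. For a face of level $a$ that covers the gap after position $k$, write $u_k\omega_a=\gamma^+-\gamma^-$ with $\gamma^\pm$ dominant and of disjoint support. Its weights at the apex, left and right corners are
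$$(\omega_a^*,\ \gamma^+,\ (\gamma^-)^*).$$
The weights of $E_a$ are $(0,\omega_a,\omega_a^*)$. The quiver $Q_{G,S}$ is obtained by identifying vertices with equal weights on each arc of $T$ and adding all contributions.
\end{definition}

The weight of a vertex at a puncture $p$ is the sum of its weights at the corners at $p$. It is the weight of its cluster variable under rescaling of the decoration at $p$. Pairing with $\alpha_i^\vee$ gives a nonnegative grading $d^{p,i}$.

\begin{theorem}[{\cite{GS1,GS2}}]\label{thm:GS}
The quiver $Q_{G,S}$ is the quiver of a seed for $\cA_{G,S}$ and $\cX_{G,S}$, and the following hold.
\begin{enumerate}
\item A change of apex or word in $\Delta$ is a sequence of mutations at vertices inside $\Delta$. In particular $*$, which replaces each letter $a$ by $a^*$, is a cluster transformation.
\item The reflection $s_i$ at $p$ multiplies a function on $\cA_{G,S}$ of $d^{p,i}$-degree $\delta$ by $\cW_{p,i}^\delta$. The potential $\cW_{p,i}$ has weight $-\alpha_i$ at $p$. It is a sum over the corners at $p$ of Laurent polynomials with positive coefficients in the variables of the corresponding triangle. An apex contributes one monomial
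\begin{equation}\label{eq:pot}
x_{E_e}\prod_{b}x_{b^\circ}^{m(b,a)}\Big/x_{a^-}x_{a^+}
\end{equation}
for each occurrence of the letter $a=i^*$. The factor $x_{E_e}$ is present only if $E_e$ is attached to that letter.
\item Suppose that $T$ is a simplicial complex. Then $s_i$ at $p$ acts on both spaces by one and the same cluster transformation, and $*\circ w_0$ satisfies \eqref{eq:DT}.
\end{enumerate}
\end{theorem}

From now on $S$ is a closed surface with one puncture, and $Q=Q_{G,S}$. When working on $S$ we omit $p$ from the notation. As in \cite[Section 10]{GS1} we make use of a covering. Surface groups are residually finite, so there is a finite regular unbranched cover $\widetilde S$ of the closed surface on which $T$ lifts to a simplicial complex. Lifting the apexes and words gives a quiver $\widetilde Q$ with
\begin{equation}\label{eq:cover}
b_{jk}=\sum_{\tilde\jmath}\tilde b_{\tilde\jmath\tilde k},
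\end{equation}
where $\tilde k$ is a lift of $k$ and $\tilde\jmath$ runs over the lifts of $j$. Pulling back local systems amounts to giving all lifts of a vertex the same coordinate. We call this substitution \textbf{restriction}. The action of $*$, and that of $w\in W$ at all punctures of $\widetilde S$, restrict to the corresponding actions for $S$.

\begin{lemma}\label{lem:BA}
If $*\circ w_0$ is a cluster transformation of $\cX_{G,S}$, then it is the cluster Donaldson--Thomas transformation.
\end{lemma}
\begin{proof}
Property \eqref{eq:DT} holds on $\widetilde S$ and is preserved by restriction.
\end{proof}

\section{Cycle Lemma and independence sequence}\label{sec:cycle}

The first sequence runs around an oriented cycle. It appears as a maximal green sequence in \cite{Bucher,Mills}. We need the formulas for its action.

\begin{lemma}[Cycle Lemma, {\cite[Section 7]{GS1}}]\label{lem:cycle}
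Let $C$ be an induced cycle $1\to2\to\dots\to n\to1$ with $n\ge3$ and $b_{k,k+1}=-b_{k+1,k}=1$. Suppose that the indicator function of $C$ is a grading. For $j\notin C$ define integers $c_{jk}$, $k\in\ZZ/n$, by
$$b_{jk}=c_{jk}-c_{j,k-1},\qquad \min_kc_{jk}=0,$$
and put
$$V=\sum_{k}\frac{\prod_{j\notin C}x_j^{c_{jk}}}{x_kx_{k+1}}.$$
Mutate at $1,\dots,n-1$, interchange $n-1$ and $n$, and mutate at $n-1,\dots,1$. The result is a cluster transformation $\tau_C$. It multiplies $x_k$ by $V$ for $k\in C$ and fixes the other $x_j$. It acts on $Y_1,\dots,Y_n$ as it does for the quiver $C$ alone. For $j\notin C$ it multiplies $Y_j$ by $\prod_kZ_k^{c_{jk}D_j/D_1}$, where $Z_k$ is a rational function of $Y_1,\dots,Y_n$ that depends only on $n$ and $k$.
\end{lemma}

The source treats skew-symmetric matrices. This is enough, since a vertex $j\notin C$ enters the formulas for the $x$'s only through the integers $b_{jk}$, and those for the $Y$'s only through the integers $b_{kj}$.

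For the second sequence we use the following description of the orbifolds of \cite{FeST}.

\begin{definition}
A \textbf{coloured orbifold} $\Sigma$ is a connected oriented surface glued from triangles, with each marked point coloured black or white. A pair of glued sides is an \textbf{arc}. Every other side is either a \textbf{boundary segment}, whose ends are white, or a \textbf{pending loop}, which is capped by a disc containing an orbifold point. A \textbf{black loop} is an arc or pending loop with two black ends.

Fix $\kappa\in\{1,2\}$. The vertices of the quiver of $\Sigma$ are the arcs and pending loops. Each triangle contributes an oriented $3$-cycle on its sides, with boundary segments omitted. An arrow between an arc $j$ and a pending loop $P$ has $|b_{jP}|=\kappa$ and $|b_{Pj}|=2/\kappa$, and an arrow between two pending loops is double. The \textbf{degree} of an arc is its number of black ends. A pending loop has degree $\kappa$ if it is black and $0$ otherwise.
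\end{definition}

As long as no self-folded triangle occurs, flips correspond to mutations \cite{FST,FeST}. The flip of a pending loop moves it to the opposite corner of its triangle. The exchange relation of an arc is the Ptolemy relation, in which a pending side $P$ counts as $x_P^{2/\kappa}$. That of a pending loop with neighbours $j,k$ is $x_Px_P'=x_j^\kappa+x_k^\kappa$. These relations are homogeneous, so the degree is a grading and it keeps its description under flips.

\begin{construction}[Independence sequence, after {\cite[Section 4]{Mills}}]\label{con:ind}
As long as some triangle has a white corner opposite a black loop, flip that loop.
\end{construction}

\begin{lemma}\label{lem:ind}
Suppose that $\Sigma$ has one black point $p$, at least three arcs of degree one, and no self-folded triangle. Then Construction \ref{con:ind} flips every black loop exactly once. Afterwards the degree is the indicator function of an induced oriented cycle, formed by the arcs at $p$.
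\end{lemma}
\begin{proof}
Each flip replaces a black loop by an arc or pending loop with a white end. Only the valence of $p$ can drop, and it stays at least three, so no self-folded triangle appears. When the process stops, every triangle that contains a black loop has three black corners. The set of these triangles is then closed under adjacency. Since $\Sigma$ is connected and has a white point, the set is empty.

The corners at $p$ now give an oriented cycle through the arcs at $p$. Any other arrow between two such arcs would come from a white corner opposite a black loop.
\end{proof}

\section{The orbifold of a simple root}\label{sec:orb}

In this section we fix a node $i$ with $i=i^*$ and describe the support of $d^i$. By Definition \ref{def:Q}, a face of level $b$ that covers the gap after position $k$ has degree
\begin{equation}\label{eq:deg}
\delta_{bi}+|\langle u_k^{-1}\alpha_i^\vee,\omega_b\rangle|,
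\end{equation}
and $E_b$ has degree $2\delta_{bi}$. The first term of \eqref{eq:deg} belongs to the apex. The second belongs to the left corner while $u_k^{-1}\alpha_i^\vee$ is positive, and to the right corner afterwards. We will choose a word that keeps this coroot small.

For distinct nodes $a,b$ let $w_{ab}$ be the longest element of $\langle s_a,s_b\rangle$. A \textbf{block at $a$} is the reduced word of an element $s_aw_{ab}$. It is one of
$$(b),\qquad(b,a),\qquad(b,a,b),\qquad(b,a,b,a,b),$$
according as $a$ and $b$ are joined by no bond or by a simple, double or triple bond. The inverse of $s_aw_{ab}$ sends $\alpha_a$ to $\alpha_b$ in the second case and fixes it otherwise. We say that the block \textbf{ends} at $b$ or at $a$ accordingly. The next lemma is a special case of the factorisation in \cite{Deodhar,BH}.

\begin{lemma}\label{lem:blocks}
If $w^{-1}\alpha_a$ is a simple root, then $w$ has a reduced word made of blocks, in which the first block is at $a$ and each later block is at the node where the previous one ends.
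\end{lemma}
\begin{proof}
Let $w\ne1$ and $w^{-1}\alpha_a=\alpha_{a'}$. Then $s_aw=ws_{a'}$ is longer than $w$. A left descent $b$ of $w$ differs from $a$, and both $a$ and $b$ are left descents of $s_aw$. Hence $s_aw=w_{ab}w'$ with lengths adding, and $w=(s_aw_{ab})w'$ with lengths adding. Apply induction to $w'$.
\end{proof}

\begin{construction}\label{con:word}
If $i\in J$, choose $j$ joined to $i$ by a simple bond. Begin the word with the block $(j,i)$ and the letter $j$, and continue with the word of Lemma \ref{lem:blocks} for $w=w_{ij}w_0$ and $a=j$. If $i\notin J$, begin with the letter $i$ and continue with the word of Lemma \ref{lem:blocks} for $w=s_iw_0$ and $a=i$. In both cases $w^{-1}\alpha_a=\alpha_i$, so the lemma applies. We call the single extra letter the \textbf{turning block}. Use this word in every triangle of $T$.
\end{construction}

In a gap between blocks we have $u_k^{-1}\alpha_i^\vee=\pm\alpha_a^\vee$ for a current node $a$, and the sign changes at the turning block. The node $a$ is connected to $i$ by simple bonds. It equals $i$ at both ends of the word, and it equals $i$ throughout if $i\notin J$.

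\begin{lemma}\label{lem:orb}
Suppose that $G$ is not of type $\mathbb G_2$. The support of $d^i$, with its grading, is the quiver of a coloured orbifold $\Sigma_i$ with one black point and no self-folded triangles. If $i\notin J$, then $\Sigma_i$ has no white point. If $i\in J$, then it has at least three arcs of degree one.
\end{lemma}
\begin{proof}
Work in one triangle $\Delta$. By \eqref{eq:deg}, the faces of positive degree over a gap between blocks are the face $N$ of level $i$ and the face $M$ of the current level $a$. They have degree one if $a\ne i$, and $N=M$ has degree two if $a=i$. The only other faces of positive degree are the faces $P$ between the two letters $b$ of a block $(b,a,b)$. They have degree $\kappa=m(a,b)$.

At each gap where $a$ is adjacent to $i$, add a cancelling pair of half arrows. Assign $N\half M$ to the block on the left and $M\half N$ to the block on the right. Let $N,M$ and $N',M'$ denote the faces before and after a block at $a$. The contribution of the block to the support is then as follows.
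$$\begin{array}{l|l|l}
\text{block}&\text{case}&\text{arrows}\\ \hline
(b)&b\ne i&\text{none}\\
(b)&b=i&N\to N'\\
(b,a)&a,b\ne i&M'\to M\\
(b,a)&a=i&N\to N'\to M'\to N\\
(b,a)&b=i&N\to N'\to M\to N\\
(b,a,b)&&M\to M'\to P\to M\\
\text{turning}&&M\to M'\to E_i\to M
\end{array}$$
To check this, apply Definition \ref{def:Q}. In the first row any added half arrows cancel each other, and in the second there are none. A block $(b,a)$ gives two half arrows $M'\half M$. In the fourth row it also gives $N\to N'$ and $N'\half M'$, and in the fifth it gives $N\to N'$ and $M\half N$; the added half arrow completes the latter in each case. In the third, sixth and seventh rows the letters give the arrows shown, together with $N\half M$ if the level of $M$ is adjacent to $i$, and $M'\half N$ if the level of $M'$ is. These cancel against the added half arrows. In the sixth row $b$ is adjacent to $i$ only if $a=i$, because the Dynkin diagram is a tree.

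Regard each $3$-cycle in the table as a triangle, with $P$ a pending loop. Regard each single arrow as a triangle whose third side is a boundary segment. An arrow corresponds to a corner. Colour black the corner of each single arrow, and the two ends of each side that is pending or has degree two. Colour the other corners white.

The black arrows in $\Delta$ form three paths. One runs along level $i$ from the left side to the right side. The other two run through the faces $M$ and $P$, from the right side to $E_i$ and from $E_i$ to the left side. By \eqref{eq:deg} they account for the degrees at the apex, the right corner and the left corner.

Taking all triangles of $T$ together, each vertex of the support that is not pending is a side of exactly two of the new triangles. Glue them along it. The colours match, because a vertex of degree one has an incoming black arrow in one triangle and an outgoing black arrow in the other. The paths join up as the corners of $T$ do around the puncture. Hence there is exactly one black point, and the orbifold is connected. The three sides of each triangle are distinct.

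If $i\notin J$, only the first, sixth and seventh rows occur, with $a=i$, and all corners are black. If $i\in J$, the first two blocks already produce three faces of degree one.
\end{proof}

On $\widetilde S$ the same gluing gives a cover $\widetilde\Sigma_i$ of $\Sigma_i$. Its black points are the punctures $p$ of $\widetilde S$, and $d^{p,i}$ is the degree obtained by counting ends at $p$.

\begin{example}
Take type $\mathbb D_4$ with central node $i=2$, and the word
$$(1,2)\,(1)\,(3)\,(2,1)\,(4,2)\,(1)\,(3)\,(2,4).$$
The faces $N_0,\dots,N_4$ of level $2$ have degrees $2,1,2,1,2$. Two faces $M_1,M_2$ of level $1$ and one face $M_3$ of level $4$ have degree one. The triangles are
\begin{gather*}
(N_0,N_1,M_1),\quad(M_1,M_2,E_2),\quad(N_1,N_2,M_2),\\
(N_2,N_3,M_3),\quad(N_3,N_4,M_3).
\end{gather*}
Their white corners form two new punctures inside $\Delta$, of valence three and two. The independence sequence flips $N_0$, $N_2$, $N_4$ and $E_2$.
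\end{example}

\section{Construction of reddening sequences}\label{sec:yes}

Fix $i\in J$. We first mutate to a seed to which the Cycle Lemma applies, and then show that $\tau_C$ is the reflection $s_i$.

\subsection{Reaching a cycle.}

\begin{lemma}\label{lem:reach}
For suitable apexes and words there is a mutation sequence, possibly empty, with the following properties.
\begin{enumerate}
\item It is the restriction of its lift to $\widetilde Q$, and \eqref{eq:cover} still holds at the end.
\item At the end, $d^i$ is the indicator function of an induced oriented cycle $C$. Each $d^{p,i}$ is the indicator function of a cycle $C_p$ that maps isomorphically to $C$, and no arrow joins two different $C_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $i\ne i^*$. Then $s_iw_0\alpha_i=-s_i\alpha_{i^*}$ is negative, so $w_0$ has a reduced word that begins and ends with $i$. Use it in every triangle. The vertices of positive degree in $\Delta$ all have degree one. Those belonging to the apex are the faces of level $i^*$, which form a path from the left side to the right side. Those belonging to the right corner are the last face of level $i$ and $E_{i^*}$, joined by an arrow in this order. Those belonging to the left corner are $E_i$ and the first face of level $i$, again joined in this order. These paths close up to a cycle around each puncture.

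The only other arrows among these vertices occur when $i$ and $i^*$ are adjacent. There is then one half arrow on each side of $\Delta$, directed along the cyclic order apex, left, right of the corners. These cancel when triangles are glued. So the empty sequence has the required properties.

Now suppose that $i=i^*$. Any $r$ triangles of $T$ have at least $3r/2$ distinct sides. By Hall's theorem we can choose the apexes so that no arc is the right side of both of its triangles. Use the word of Construction \ref{con:word} and apply Construction \ref{con:ind} to $\Sigma_i$. Vertices outside the support keep degree zero. Hence (2) follows from Lemmas \ref{lem:ind} and \ref{lem:orb}, by lifting the flips to $\widetilde\Sigma_i$.

For (1), divide the black loops of $\widetilde\Sigma_i$ into \textbf{chains}, the classes of the equivalence relation generated by sharing a triangle. No arrow joins two different chains, and mutations at their vertices cannot create one. So the neighbours of a vertex of a chain $K$ always lie in the set $K^+$ consisting of $K$ and its initial neighbours in $\widetilde Q$. We claim that $K^+$ maps injectively to $Q$.

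In a triangle $\Delta$, the black loops on the left and bottom sides are opposite white corners. Their neighbours in $\Delta$ lie on the same side or in the interior. For the left side this holds because the word begins $(j,i)$, the root $s_j\alpha_i$ is not simple, and faces of degree one are interior. For $E_i$ it holds because the two faces of the turning block have degree one.

Thus only a right side can be connected to interior loops of a chain. By our choice of apexes, $K$ lies in one closed triangle of the lifted triangulation, and $K^+$ lies in the union of that triangle with the interior of at most one adjacent triangle. A triangle of $T$ has three distinct sides and is not adjacent to itself, so the claim follows.

Therefore, whenever we mutate at $k$, its lifts are pairwise nonadjacent and each sum \eqref{eq:cover} for this $k$ has at most one nonzero term. The mutation formulas for $B$, $x$ and $Y$ at all lifts of $k$ then restrict to those at $k$.
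\end{proof}

\subsection{Identifying the reflection.}
We work in the seeds given by Lemma \ref{lem:reach}. Let $V$ and $V_p$ be the functions of the Cycle Lemma for $C$ and $C_p$.

\begin{lemma}\label{lem:up}
On $\widetilde S$ we have $V_p=\cW_{p,i}$, and $\tau_{C_p}$ is the reflection $s_i$ at $p$ on both spaces.
\end{lemma}
\begin{proof}
Both maps are cluster transformations, the second by Theorem \ref{thm:GS}(3). They multiply a function of $d^{p,i}$-degree $\delta$ by $V_p^\delta$ and by $\cW_{p,i}^\delta$, and both multipliers have degree $-2$. Put $\phi=\cW_{p,i}/V_p$. One of their compositions multiplies such a function by $\phi^{\delta}$ and fixes $\phi$. Hence $x_k\phi^r$ is a cluster variable for all $k\in C_p$ and $r\in\ZZ$.

By the Laurent phenomenon $\phi$ is a Laurent monomial, and its coefficient is $1$ since it is subtraction-free. A Laurent monomial that is Laurent in all adjacent seeds has nonnegative exponents. Letting $r\to\pm\infty$ gives $\phi=1$. Finally, cluster transformations that agree on the cluster variables also agree on the Poisson coordinates \cite{Nakanishi}.
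\end{proof}

\subsection{Descending to one puncture.}

\begin{theorem}\label{thm:yes}
For $i\in J$, the cluster transformation $\tau_C$ is the reflection $s_i$ on $\cA_{G,S}$ and on $\cX_{G,S}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:up} it suffices to show that $\prod_p\tau_{C_p}$ restricts to $\tau_C$. Fix $p$, identify $C_p$ with $C$, and let $j\notin C$. By \eqref{eq:cover} there is an integer $e_j\ge0$ such that
$$\sum_{\tilde\jmath}c_{\tilde\jmath k}=c_{jk}+e_j\qquad\text{for all }k\in C.$$
By the symmetry under deck transformations, we get the same sum if we fix $\tilde\jmath$ and vary $p$. In view of the formulas in the Cycle Lemma, we only have to prove that $e_j=0$.

Suppose that $j$ was mutated in Lemma \ref{lem:reach}. Then it is an arc or pending loop of $\Sigma_i$ with white ends. We have $c_{\tilde\jmath k}=0$ unless $\tilde\jmath$ is the third side of the triangle between $k$ and $k+1$. As $j$ lies in at most two triangles and $C$ has at least three vertices, the sum vanishes for some $k$. So $e_j=0$.

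Suppose that $j$ was not mutated. Restricting Lemma \ref{lem:up} gives $\cW_i=V\prod_lx_l^{e_l}$, so $e_j$ is the order of vanishing of $\cW_i$ along $x_j=0$. This order is not changed by mutations at other vertices. It is therefore enough to find a monomial of $\cW_i$ in the initial seed whose numerator does not contain $x_j$. If $j$ is inside a triangle, any monomial from another triangle will do.

Otherwise $j$ lies on one side of a triangle $\Delta$, and we use the monomials \eqref{eq:pot} with $a=i^*$. The sum of the roots $u_{k-1}\alpha_a$ over the occurrences of $a$ is $\omega_a-w_0\omega_a$, which involves every simple root. Hence every other letter occurs before the last $a$, and the numerator of the last monomial has no variable from the left side. By reversing the word, that of the first monomial has none from the right side. A bottom variable occurs in at most one monomial. If there is only one monomial, then its root involves every simple root and so is not simple, and no bottom variable occurs. Thus $e_j=0$ in all cases.
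\end{proof}

In the initial seed, $s_i$ is therefore given by the independence sequence, followed by the cycle sequence, followed by the inverse of the independence sequence. If every node lies in $J$, we concatenate these along a reduced word for $w_0$, using Theorem \ref{thm:GS}(1) to pass between the words, and we finish with $*$. The result is a reddening sequence by Lemma \ref{lem:BA}.

\section{Nonexistence in types $\mathbb A_1$, $\mathbb B_n$ and $\mathbb C_n$}\label{sec:no}

Nodes outside $J$ exist exactly in types $\mathbb A_1$, $\mathbb B_n$, $\mathbb C_n$ and $\mathbb G_2$, and they satisfy $i=i^*$.

\begin{theorem}\label{thm:no}
Suppose that $i\notin J$ and that $G$ is not of type $\mathbb G_2$. Then every cluster variable of $Q$ has nonnegative $d^i$-degree, and $Q$ has no reddening sequence.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:orb} the only marked point of $\Sigma_i$ is black. So no triangulation of $\Sigma_i$ has a self-folded triangle, and all arcs and pending loops have positive degree. Now apply Lemma \ref{lem:support}.
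\end{proof}

\section{The exceptional type $\mathbb G_2$}\label{sec:G2}

Let $\alpha_i$ be the long simple root and $\alpha_j$ the short one. Construction \ref{con:word} gives the word $(i,j,i,j,i,j)$. By \eqref{eq:deg}, the support of $d^i$ in a triangle consists of $E_i$, the faces $N_0,\dots,N_3$ of level $i$, of degrees $2,2,3,2$, and the two inner faces $K_1,K_2$ of level $j$, of degree one. Its arrows are
\begin{gather*}
N_0\to N_1\to N_2\to N_3,\qquad N_1\to E_i\to N_0,\\
K_1\to K_2,\qquad N_3\to K_2\to N_2\to K_1\to N_1.
\end{gather*}
Mutate at $N_2$ and call the new vertex $\ell$. It has degree two. We obtain the oriented triangles $(N_0,N_1,E_i)$ and $(N_1,N_3,\ell)$, together with $\ell\to K_2\rightrightarrows K_1\to\ell$. Rename $N_3,N_1,K_1,K_2$ as $a,b,1,2$. Then
\begin{equation}\label{eq:hole}
\hat y_1=x_2^2/x_\ell,\qquad\hat y_2=x_\ell/x_1^2,\qquad\hat y_\ell=(x_a/x_b)(x_1/x_2)^k
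\end{equation}
with $k=3$. Doing this in every triangle gives a quiver $R_3$.

Let $R_1$ be the same quiver with $k=1$. It comes from a triangulated surface with one puncture $p$ and with one hole in each triangle of $T$. Each hole is a boundary component with one marked point, and it is enclosed by its loop $\ell$. We write $x_e$ for the variables of the other loops at $p$, which include $x_a$ and $x_b$. Notation attached to a hole is understood to run over all holes.

We will transport the change of tags at $p$ from $R_1$ to $R_3$, and use it to show that $R_3$ has too few cluster monomials of degree zero for the grading to change sign.

The matrix $R_1$ has corank one \cite[Theorem 14.3]{FST}. By \eqref{eq:hole} the quivers $R_1$ and $R_3$ have the same gradings, so $R_3$ also has corank one. Add to both a frozen variable $z$ with a single arrow to one of the vertices $e$. The extended matrices have full rank. So the upper cluster algebra $U_k$ of $R_k$ over $\CC[z^{\pm1}]$ is the intersection of the Laurent rings of any one seed and its neighbours \cite{BFZ}.

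\subsection{Comparing the two quivers.}
Mutation at the vertices $1,2$ of a hole of $R_3$ produces variables $x_r$, $r\in\ZZ$, with $x_{r-1}x_{r+1}=x_r^2+x_\ell$. The function
$$t=(x_r^2+x_{r+1}^2+x_\ell)/x_rx_{r+1}$$
is independent of $r$, and $x_{r-1}+x_{r+1}=tx_r$. Let $\sd_r$ be the seed that has $(x_r,x_{r+1})$ in place of $(x_1,x_2)$ in every hole. Its extended matrix does not depend on $r$.

For $r\in3\ZZ$ put $\bar x_r=x_r/(t^2-1)$, and put $\bar t=t^3-3t$. The linear recurrence gives
\begin{equation}\label{eq:bar}
\begin{gathered}
\bar x_{r-3}\bar x_{r+3}=\bar x_r^2+x_\ell,\qquad \bar x_{r-3}+\bar x_{r+3}=\bar t\bar x_r,\\
x_1=t\bar x_0+\bar x_3,\qquad x_2=\bar x_0+t\bar x_3.
\end{gathered}
\end{equation}
We may therefore regard $x_e,x_\ell,\bar x_r,\bar x_{r+3}$ as a seed $\bar\sd_r$ of $U_1$. The field of $U_1$ is $\CC(z,x_e,\bar x_0,\bar x_3,\bar t)$, and that of $U_3$ is $\CC(z,x_e,\bar x_0,\bar x_3,t)$.

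The quiver $R_1$ has a maximal green sequence \cite{Mills}, which ends at the tagged rotation of the initial triangulation \cite{BQ}. This rotation changes the tags at $p$, and the rotation of a hole sends the arc of $\bar x_r$ to that of $\bar x_{r+3}$. The direction can be read off in the annulus bounded by $\ell$, where both boundaries rotate and the final seed is $(\bar x_6,\bar x_9)$. Starting from $\bar\sd_0$ we thus reach the arcs of $\bar\sd_3$ notched at $p$, with the arrow at $z$ reversed.

Hence there is an automorphism $\sigma$ of $U_1$ with $\sigma(z)=z^{-1}$ that sends $x_e$, $x_\ell$ and all $\bar x_r$ to the variables of the corresponding notched arcs. Since the sequence is reddening,
\begin{equation}\label{eq:red}
x_e\sigma(x_e),\quad x_\ell\sigma(x_\ell),\quad\bar x_0\sigma(\bar x_3),\quad\bar x_3\sigma(\bar x_6)
\end{equation}
are polynomials with constant term $1$ in the $\hat y$-variables of $\bar\sd_0$. At $z=1$, notching multiplies a function of degree $\delta$ by $H^\delta$, where $H$ is the length of the horocycle at $p$ \cite{FT}. Explicitly,
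$$H=\sum\frac{x_u^2+x_v^2+x_w^2}{x_ux_vx_w}+\sum\frac{\bar t}{x_\ell},$$
where the sums are over the triangles $(u,v,w)$ with all corners at $p$ and over the holes.

\begin{lemma}\label{lem:linear}
Let $\Lambda_0=\CC[z^{\pm1},x_e^{\pm1},x_\ell^{\pm1},\bar t]$. Then $\sigma(x_e),\sigma(x_\ell)\in\Lambda_0$ and $\sigma(\bar x_0)\in\Lambda_0\bar x_0+\Lambda_0\bar x_3$. Moreover $\sigma(\bar t)=\bar t$.
\end{lemma}
\begin{proof}
Give each boundary segment a frozen variable $\beta$, so that $\beta x_\ell=\bar t\bar x_0\bar x_3-\bar x_0^2-\bar x_3^2$. Cluster variables are polynomial in $\beta$ and Laurent in both $\bar\sd_0$ and $\bar\sd_6$. Since $\bar x_0\bar x_3$ and $\bar x_6\bar x_9$ are coprime in the polynomial ring $\Lambda_0[\bar x_0,\bar x_3]$, every cluster variable lies in this ring. It is homogeneous in the pair $\bar x_0,\bar x_3$ of each hole, with degree the number of ends of its arc on that hole. Setting $\beta=1$ proves the first claim.

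Write $\sigma(\bar x_0)=A\bar x_0+A'\bar x_3$. The Dehn twist about the hole fixes $\Lambda_0$, so $\sigma(\bar x_r)=A\bar x_r+A'\bar x_{r+3}$ for all $r\in3\ZZ$. Thus the $\sigma(\bar x_r)$ satisfy the linear recurrence in \eqref{eq:bar}, and $\sigma(\bar t)=\bar t$.
\end{proof}

We extend $\sigma$ to the field of $U_3$ by $\sigma(t)=t$. By \eqref{eq:bar}, at $z=1$ it still multiplies a function of degree $\delta$ by $H^\delta$.

\begin{lemma}\label{lem:U}
We have $\sigma(U_3)\subseteq U_3$.
\end{lemma}
\begin{proof}
Regard $x_\ell=tx_0x_1-x_0^2-x_1^2$ as a polynomial, and put
$$\Lambda=\CC[z^{\pm1},x_e^{\pm1},x_0,x_1,t,x_\ell^{-1}].$$
For each $e$, define $\Lambda_e$ by replacing the generators $x_e^{\pm1}$ with $(x_e')^{\pm1}$. For each hole, define $\Lambda_\ell$ by replacing its generator $x_\ell^{-1}$ with $x_0^{-1}$ and $x_\ell'=(x_ax_0^3+x_bx_1^3)/x_\ell$.

These rings are localisations of polynomial rings; for $\Lambda_\ell$ one solves the exchange relation for $x_a$. Their prime divisors, taken together, are exactly those of the tori of $\sd_0$ and its neighbours. Indeed, each of these tori is open in one of them. The divisors $x_0=0$ and $x_1=0$ meet the tori obtained by mutating at $x_0$ and $x_1$. The components of $x_e=0$ in $\Lambda_e$ and of $x_\ell=0$ in $\Lambda_\ell$ meet those obtained by mutating at $e$ and $\ell$. Hence $U_3$ is the intersection of these rings.

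Likewise $U_1$ is the intersection of the rings defined in the same way from $\bar x_0$, $\bar x_3$, $\bar t$ and $\bar x_\ell'=(x_a\bar x_0+x_b\bar x_3)/x_\ell$. Let $\Pi=\prod(t^2-1)$. After inverting $\Pi$, the pairs $(x_0,x_1)$ and $(\bar x_0,\bar x_3)$ differ by an invertible linear map. Also $x_0^2x_3=x_1^3+x_\ell(x_1+tx_0)$, so
$$x_\ell'=x_0^2(t^2-1)\bar x_\ell'-x_b(x_1+tx_0).$$
Thus the flat base change $\CC[\bar t]\to\CC[t,\Pi^{-1}]$ turns each ring for $U_1$ into the corresponding ring for $U_3$ with $\Pi$ inverted. Flat base change commutes with finite intersections, so
$$U_3[\Pi^{-1}]=U_1\otimes_{\CC[\bar t]}\CC[t,\Pi^{-1}].$$
This ring is preserved by $\sigma$.

It remains to exclude poles along $t=\pm1$. Since $t$ is not constant on any of the divisors outside the torus of $\sd_0$, we may work in that torus. By Lemma \ref{lem:linear}, $\sigma(x_e)$, $\sigma(x_\ell)$ and $\sigma(x_0)$ are regular on it. So is $\sigma(x_1)$, as it is a root of the monic polynomial $X^2-t\sigma(x_0)X+\sigma(x_0)^2+\sigma(x_\ell)$. None of these functions vanishes identically on a divisor $t=\pm1$, as one sees by setting $z=1$, because $H$ does not. So $\sigma$ sends every Laurent polynomial in $\sd_0$ to a function that is regular along these divisors.
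\end{proof}

\subsection{Cluster monomials of degree zero.}
Let $B$ be the matrix of $R_3$, without the frozen row. Let $x$ be a cluster monomial of $R_3$ of degree zero. Let $g$ and $f$ be its vectors with respect to $\sd_1$, as in Section \ref{sec:quivers}, and let $g^+$ be its $g$-vector with respect to $\sd_2$.

\begin{lemma}\label{lem:top}
We have $g+Bf=-g^+$.
\end{lemma}
\begin{proof}
View $x$ in $U_3$. We first show that $\rho=\sigma(x)/x$ lies in $\CC(z)$. By Lemma \ref{lem:U}, $\rho$ is a Laurent polynomial in a cluster of which $x$ is a monomial. The functions $t$ and $t^2-1$ are subtraction-free in $\sd_0$, so by \eqref{eq:bar} the automorphism $\sigma$ is subtraction-free. Hence $\rho=A/A'$ for polynomials $A,A'$ with positive coefficients in that cluster and $z$. As $x$ has degree zero, $A=A'$ at $z=1$. So $A$ and $A'$ have the same Newton polytope over $\CC(z)$, and the Newton polytope of $\rho$ is the origin.

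Now choose a real monomial valuation in $z$ and the variables of $\sd_2$ for which all $\hat y$-variables of $\sd_2$ are small, meaning of positive valuation. By full rank these valuations form a nonempty open set. Write $\approx$ for equality of valuations. By \eqref{eq:hole} we have $x_3^2\ll x_\ell\ll x_2^2$, and therefore
$$t\approx x_2/x_3\gg1,\qquad x_0\approx t^2x_2,\qquad\bar x_0\approx x_2,\qquad\bar x_3\approx x_3/t^2.$$
In particular $\bar x_0/\bar x_3\approx(x_2/x_3)^3$, and all $\hat y$-variables of $\bar\sd_0$ are small. So \eqref{eq:red} gives
$$\sigma(x_e)\approx1/x_e,\quad\sigma(x_\ell)\approx1/x_\ell,\quad\sigma(\bar x_3)\approx1/x_2,\quad\sigma(\bar x_6)\approx t^2/x_3.$$
From \eqref{eq:bar} we get $\sigma(\bar x_0)\approx x_3/(t^2x_\ell)$, and then
$$\sigma(x_1)\approx1/x_2,\qquad\sigma(x_2)\approx1/x_3.$$
Thus $\sigma$ sends each variable of $\sd_1$ to approximately the inverse of the corresponding variable of $\sd_2$, and it makes all $\hat y$-variables of $\sd_1$ large. Up to powers of $z$, it follows that $\sigma(x)$ has the valuation of the monomial in $\sd_2$ with exponent $-(g+Bf)$, while $x$ has that of the monomial with exponent $g^+$. Their ratio lies in $\CC(z)$. Varying the valuation, with its value on $z$ fixed, proves the lemma.
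\end{proof}

\begin{lemma}\label{lem:zero}
We have $g_1+g_2=0$ in every hole.
\end{lemma}
\begin{proof}
By the rule for changing the initial seed \cite[(7.18)]{FZ4}, \cite{GHKK}, the vector $g^+$ differs from $g$ only in the holes, where
$$(g_1^+,g_2^+,g_\ell^+)=(g_2+2[g_1]_+,\ -g_1,\ g_\ell-[-g_1]_+).$$
In these coordinates the columns $1$ and $2$ of $B$ are $(0,2,-1)$ and $(-2,0,1)$. So $g^+-g=Bv$, where
$$v_1=-\tfrac12(g_1+g_2),\qquad v_2=-\tfrac12(|g_1|+g_2)$$
and all other entries of $v$ are zero.

Since $B$ has corank one and $x$ has degree zero, $g=Bu$ for some rational vector $u$. Normalise $D$ by $D_1=D_2=1$. Using $u^TDg=0$ and Lemma \ref{lem:top} we find
\begin{align*}
g^TDf&=-u^TDBf=u^TD(g^+-g)=u^TDBv=-v^TDg\\
&=\frac12\sum_{\text{holes}}\left(g_1^2+2[g_1]_+g_2+g_2^2\right).
\end{align*}
Each summand equals $(g_1+g_2)^2$ or $g_1^2+g_2^2$. By Theorem \ref{thm:cao} the sum is at most zero, so every summand vanishes.
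\end{proof}

\begin{theorem}\label{thm:G2}
In type $\mathbb G_2$ every cluster variable of $Q$ has nonnegative degree for both $d^i$ and $d^j$, and $Q$ has no reddening sequence.
\end{theorem}
\begin{proof}
Suppose that a mutation sequence for $R_3$ produces a variable of negative degree, and consider the first one. A grading of a connected quiver with more than one vertex cannot be supported at a single vertex, so its cluster also has a variable of positive degree. The $g$-vectors of the degree zero monomials in this cluster then span the hyperplane $d^i\cdot g=0$. This contradicts Lemma \ref{lem:zero}, because all entries of $d^i$ on $R_3$ are positive.

For the short root use the word $(j,i,j,i,j,i)$. The support of $d^j$ has the same vertices and arrows as above with the root lengths exchanged, so it is mutation equivalent to $-B^T=DBD^{-1}$. Its grading is a positive multiple of $D^{-1}d^i$, and this relation is preserved by mutation. Hence no negative degree occurs here either. Now apply Lemma \ref{lem:support}.
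\end{proof}

Combining the last three sections gives the classification.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (C) says that every node lies in $J$. So (C) implies (B) by Theorems \ref{thm:yes} and \ref{thm:GS}(1). By Lemma \ref{lem:BA}, (B) implies (A) and the last assertion. Finally (A) implies (C) by Theorems \ref{thm:no} and \ref{thm:G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
The elements that act on $\cA_{G,S}$ by cluster transformations form a subgroup $W'$. By Theorem \ref{thm:yes} it contains $W_J$, and the claim about $\cX_{G,S}$ holds for $W_J$. Suppose that $W'\ne W_J$, and take $w\in W'\setminus W_J$ of minimal length. Then $w^{-1}\alpha_i$ is negative for some $i\notin J$.

The product of the cluster variables on one arc of $T$ has a strictly dominant weight $\lambda$. By Theorem \ref{thm:GS}(2) the Weyl group acts on weights in the usual way, so some cluster monomial has weight $w\lambda$. Its $d^i$-degree is negative, contrary to Theorems \ref{thm:no} and \ref{thm:G2}.
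\end{proof}

\end{document}
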